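\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Short proofs for Lazy Cops and Robbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cops and Robbers, lazy cop number, random graphs, domination, hypercubes}
\subjclass{05C57, 05C80}

\begin{document}

\begin{abstract}
The lazy cop number of a graph is the number of cops needed to catch a robber when only one cop may move at a time. Bal, Bonato, Kinnersley, and Pra\l{}at estimated it, to within logarithmic factors, for the random graph $\G(n,p)$ with average degree $d=n^{\alpha+o(1)}$, where $0<\alpha\le 1$. We give a short proof of their theorem that treats all $\alpha$ at once and uses nothing beyond the first moment method and Chernoff's bound. It also closes the gaps in their estimates: for $p$ bounded away from $1$, the lazy cop number is asymptotically almost surely $(1+o(1))\log_{1/(1-p)}d$. A separate short argument recovers their lower bound for hypercubes and improves it to $\Omega(2^n/(n^2\log n))$.
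\end{abstract}

\maketitle

\section{Introduction}

In the classical game of Cops and Robbers~\cite{af,nw,q}, all the cops may move simultaneously. Offner and Ojakian~\cite{oo} asked what happens if they must move one at a time. The resulting game is known as \emph{Lazy Cops and Robbers}, and the number of cops needed to win it on a graph $G$ is the \emph{lazy cop number} $c_L(G)$. The rules are recalled in Section~\ref{sec:defns}.

Bal, Bonato, Kinnersley, and Pra\l{}at~\cite{bbkp} (see also the journal version~\cite{bbkp-random}) found the lazy cop number of random graphs of polynomial average degree up to logarithmic factors. The difficulty lies in the lower bound. For dense graphs they appeal to results on the classical cop number~\cite{bpw}. For sparse graphs they adapt a strategy of \L{}uczak and Pra\l{}at~\cite{lp}, in which the robber controls the number of cops at each distance from him. This calls for estimates on the sizes of balls, four bounds on numbers of paths, a bound on short cycles obtained from a concentration inequality of Vu, and a separate treatment of several ranges of the average degree.

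Our main purpose is to give a simpler proof of that theorem. We let the robber plan against \emph{old} positions of the cops. For each position there is a small set of vertices at which he would be short of exits, and a bounded number $T$ of moves is enough for him to steer clear of that set. By then the position is out of date, but lazy cops can have reached at most $T$ new vertices. The argument involves no distances, no counting of paths or cycles, and no division into cases, and it yields the asymptotic value of the lazy cop number (Theorem~\ref{thm:gnp}).

In Section~\ref{sec:cube}, which is independent of Section~\ref{sec:gnp}, we also shorten and sharpen the lower bound of~\cite{bbkp} for hypercubes (Theorem~\ref{thm:cube}). The remaining result of~\cite{bbkp}, on graphs of given genus, already has a very short proof, and we do not revisit it.

\subsection{Definitions and notation}\label{sec:defns}

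The game is played on a finite graph $G=(V,E)$. The cops choose their starting vertices, not necessarily distinct, and then the robber chooses his. In each subsequent \emph{round}, at most one cop moves along an edge, after which the robber moves along an edge or stays put. The cops win if one of them ever shares a vertex with the robber, and $c_L(G)$ is the least number of cops who can force this.

For $S\subseteq V$, let $N[S]$ consist of the vertices of $S$ and all their neighbours. The set $S$ is \emph{dominating} if $N[S]=V$. In the random graph $\G(n,p)$, each pair from a set of $n$ vertices is an edge independently with probability $p=p(n)$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. We always assume that $n$ is sufficiently large, and logarithms are natural unless a base is shown.

\section{Random graphs}\label{sec:gnp}

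We begin with what is known. Let $d=(n-1)p=n^{\alpha+o(1)}$, where $0<\alpha\le1$. Theorem~2.1 of~\cite{bbkp} asserts that a.a.s.\ $c_L(\G(n,p))$ is
\begin{enumerate}
\item $(1+o(1))\log_{1/(1-p)}n$, if $\alpha=1$ and $p$ is bounded away from $1$;
\item $\Theta(\log n/p)$, if $1/2<\alpha<1$;
\item $\Omega(1/p)$ and $O(\log n/p)$, if $1/(j+1)<\alpha<1/j$ for an integer $j\ge2$;
\item $\Omega(1/(p\log^2n))$ and $O(\log n/p)$, if $\alpha=1/j$ for an integer $j\ge2$.
\end{enumerate}
The upper bounds come from dominating sets. In a related game, where all cops may move but the robber has unbounded speed, Alon and Mehrabian~\cite{am} showed that occupying a smallest dominating set is a.a.s.\ asymptotically optimal whenever $d\to\infty$. We show that the same is true for lazy cops in the range above.

\begin{theorem}\label{thm:gnp}
Fix $0<\alpha\le1$ and $\eps>0$. If $d=(n-1)p=n^{\alpha+o(1)}$ and $p<1-\eps$, then a.a.s.
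\[
c_L(\G(n,p))=(1+o(1))\log_{1/(1-p)}d .
\]
\end{theorem}

For $\alpha=1$ this is (i). For $\alpha<1$ we have $p=o(1)$, so the theorem gives $c_L(\G(n,p))=(\alpha+o(1))\log n/p$, which implies (ii), (iii), and (iv).

Throughout this section we write
\[
q=1-p,\qquad m=\lceil 1/p\rceil,\qquad L=\log_{1/q}d .
\]
Since $p\le\log(1/q)\le p/\eps$ and $1\le mp\le2$, we have
\begin{equation}\label{eq:basic}
m=o(L),\qquad L\le m\log n=o(n),\qquad q^m\ge e^{-2/\eps}.
\end{equation}

\subsection{Upper bound}

This part is standard; see~\cite{gls} for much finer results on domination. A fixed set of $\lceil L\rceil$ vertices leaves at most $nq^L=n/d=O(m)=o(L)$ vertices undominated in expectation. By Markov's inequality, it a.a.s.\ leaves $o(L)$ vertices undominated. Adding these gives a dominating set of size $(1+o(1))L$, and cops who start on it win with a single move.

\subsection{Lower bound}

Fix $0<\delta<1/2$ and put
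\[
k=\lfloor(1-2\delta)L\rfloor,\qquad s=d^{\delta},\qquad T=\lceil 3/(\alpha\delta)\rceil+1 .
\]
Thus $T$ is a constant, $s$ grows faster than any power of $\log n$, and
\begin{equation}\label{eq:param}
dq^k\ge s^2,\qquad s^{(T-1)/2}>n .
\end{equation}
As $\delta$ is arbitrary, it suffices to show that a.a.s.\ the robber can evade $k$ cops.

We need two properties of the random graph. For $A\subseteq U\subseteq V$, let $X(A,U)$ be the set of vertices outside $U$ that have exactly one neighbour in $U$, this neighbour being in $A$.

\begin{lemma}\label{lem:typical}
A.a.s.\ $\G(n,p)$ has the following properties.
\begin{enumerate}
\item Every set of $u\le4m\log n$ vertices spans at most $u\log^2n$ edges.
\item If $A\subseteq U$, $|A|=m$, and $|U|\le k+(T+1)m$, then $|X(A,U)|>Tsm$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $1\le u\le 4m\log n$ and $\ell=\lceil u\log^2n\rceil$. A given set of $u$ vertices spans $\ell$ or more edges with probability at most
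\[
\binom{\binom u2}{\ell}p^\ell\le\Big(\frac{eu^2p}{2\ell}\Big)^{\ell}\le\Big(\frac{4e}{\log n}\Big)^{\ell}\le e^{-u\log^2n},
\]
and $\sum_{u\ge1}n^ue^{-u\log^2n}=o(1)$.

For (ii), the variable $|X(A,U)|$ is binomial with parameters $n-|U|$ and $mpq^{|U|-1}$. By \eqref{eq:basic} and \eqref{eq:param}, its mean is $\mu=\Omega(mdq^k)=\Omega(ms^2)$, so $Tsm\le\mu/2$. Chernoff's bound~\cite[Theorem~2.1]{jlr} says that a binomial variable $Y$ with mean $\mu$ satisfies $\Prob(Y\le\mu/2)\le e^{-\mu/8}$. Hence a given pair $(A,U)$ violates (ii) with probability $\exp(-\Omega(ms^2))$. As $|U|=O(m\log n)$, there are only $\exp(O(m\log^2n))$ pairs, and the union bound applies.
\end{proof}

From now on, $G=(V,E)$ is any graph on $n$ vertices with these two properties. Let $C$ be a set of at most $k$ vertices, to be thought of as a position of the cops. We define sets $B_1(C),\dots,B_T(C)$ of \emph{bad} vertices as follows.
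\begin{itemize}
\item A vertex $v$ is in $B_1(C)$ if there is a set $D\subseteq V\setminus\{v\}$ with $|D|\le T$ such that at most $Ts$ neighbours of $v$ lie outside $N[C\cup D]$.
\item A vertex $v$ is in $B_{i+1}(C)$ if at least $s$ neighbours of $v$ lie in $B_i(C)$.
\end{itemize}
In other words, $B_1(C)$ consists of the vertices at which $T$ additional cops could leave the robber with few exits, and $B_{i+1}(C)$ consists of those from which many edges lead into $B_i(C)$.

\begin{lemma}\label{lem:bad}
If $|C|\le k$, then $|B_i(C)|\le2m\log n$ for all $i$, and $B_T(C)=\emptyset$.
\end{lemma}

\begin{proof}
Write $B_i=B_i(C)$. Suppose that $B_1\setminus C$ contains a set $A$ of $m$ vertices. For each $v\in A$ choose a set $D_v$ witnessing that $v\in B_1$, and let $U=C\cup A\cup\bigcup_{v\in A}D_v$. Since $C\cup D_v\subseteq U\setminus\{v\}$, every neighbour of $v$ in $X(A,U)$ lies outside $N[C\cup D_v]$, so $v$ has at most $Ts$ such neighbours. Hence $|X(A,U)|\le Tsm$, contrary to Lemma~\ref{lem:typical}(ii). It follows that $|B_1|\le k+m\le2m\log n$.

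We now claim that if $|B_i|\le2m\log n$, then $|B_{i+1}|\le|B_i|/\sqrt s$. This is clear if $B_i$ is empty. Otherwise, choose $S\subseteq B_{i+1}$ with $|S|=\min\{|B_i|,|B_{i+1}|\}$. The set $S\cup B_i$ has at most $2|B_i|$ vertices and spans at least $s|S|/2$ edges, so Lemma~\ref{lem:typical}(i) gives
\[
|S|\le\frac{4\log^2n}{s}\,|B_i|\le\frac{|B_i|}{\sqrt s}<|B_i| .
\]
Thus $S=B_{i+1}$, and the claim holds. By induction and \eqref{eq:param}, we get $|B_T|\le n/s^{(T-1)/2}<1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gnp}]
Let $C_t$ be the set of vertices occupied by the $k$ cops after round $t$, and let $r_t$ be the robber's vertex at that time. Here $C_0$ and $r_0$ are the starting positions, and we set $C_t=C_0$ for $t<0$. The robber will ensure that, for every $t\ge0$,
\begin{equation}\label{eq:inv}
r_t\notin N[C_t]\qquad\text{and}\qquad r_t\notin B_i(C_{t-T+i})\quad\text{for }1\le i\le T .
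\end{equation}
The first condition guarantees that he is never caught.

For any set $A$ of $m$ vertices disjoint from $C_0$, the set $X(A,A\cup C_0)$ is disjoint from $N[C_0]$ and has more than $Tsm$ vertices. The sets $B_i(C_0)$ together have at most $2Tm\log n<Tsm$ vertices. So the robber can choose $r_0$ to satisfy \eqref{eq:inv}.

Suppose that \eqref{eq:inv} holds at time $t$ and that the cops move to $C_{t+1}$. Since they are lazy, the set $D=C_{t+1}\setminus C_{t+1-T}$ has at most $T$ vertices. Also $r_t\notin D$, because $C_{t+1}\subseteq N[C_t]$. As $r_t\notin B_1(C_{t+1-T})$, more than $Ts$ neighbours of $r_t$ lie outside $N[C_{t+1-T}\cup D]$, and hence outside $N[C_{t+1}]$.

For each $1\le i\le T$, fewer than $s$ of these neighbours lie in $B_i(C_{t+1-T+i})$. For $i<T$ this is because $r_t\notin B_{i+1}(C_{t+1-T+i})$, and for $i=T$ it is because the set is empty. Some neighbour therefore avoids all $T$ sets. The robber moves there, and \eqref{eq:inv} holds at time $t+1$.
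\end{proof}

Laziness was used only to bound $|D|$. Theorem~\ref{thm:gnp} therefore remains true if up to $h$ cops may move in each round, for any fixed $h$: allow $|D|\le hT$ in the definition of $B_1(C)$, and $|U|\le k+(hT+1)m$ in Lemma~\ref{lem:typical}(ii).

\section{Hypercubes}\label{sec:cube}

Let $Q_n$ be the $n$-dimensional hypercube. Offner and Ojakian~\cite{oo} proved that $c_L(Q_n)=O(2^n\log n/n^{3/2})$. Theorem~3.1 of~\cite{bbkp} gives the lower bound $\Omega(2^n/n^{7/2+\eps})$ for every $\eps>0$, and the exponent was lowered to $5/2+\eps$ in the journal version~\cite{bbkp-cube}. Both bounds follow from the next theorem.

\begin{theorem}\label{thm:cube}
For all sufficiently large $n$,
\[
c_L(Q_n)>\frac{2^n}{400\,n^2\log n}.
\]
\end{theorem}

The framework is that of~\cite{bbkp,bbkp-cube}. Each cop has a weight depending on her distance from the robber, and the robber finds a good move by averaging over all but a few forbidden directions. What changes is the choice of weights. We take a truncated and tilted Green's function of the continuous-time random walk on a cube. One integration by parts then replaces the estimates of products and binomial coefficients near the middle layer.

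Put $M=n-4$, $\beta=1/\log n$, and $b=(1-1/n)/2$. For integers $i\ge0$, let
\[
H_i(x)=x^i(1-x)^{M-i},\qquad w_i=\int_0^bH_i(x)(1-2x)^{-1-\beta}\,dx .
\]
On $[0,b]$ we have $H_{i+1}\le H_i$, so the $w_i$ are positive and decreasing. On the same interval, $1-2x\ge1/n$ and $1\le(1-2x)^{-\beta}\le e$.

\begin{lemma}\label{lem:weights}
Let $\theta=2\beta/M$ and $\eta=e^22^{-M}/M$. Then:
\begin{enumerate}
\item $\frac iMw_{i-1}+\big(1-\frac iM\big)w_{i+1}\le(1-\theta)w_i+\eta$ for all $i\ge1$;
\item $w_1-w_2\ge1/(2en^2)$ and $w_4=O(n^{-4})$;
\item $\sum_{i=0}^n\binom niw_i\le8e\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $H_i$ shows that $iH_{i-1}+(M-i)H_{i+1}-MH_i=(1-2x)H_i'$. Since $H_i(0)=0$ for $i\ge1$, integration by parts gives
\[
iw_{i-1}+(M-i)w_{i+1}-Mw_i=\int_0^b(1-2x)^{-\beta}H_i'(x)\,dx=eH_i(b)-2\beta w_i .
\]
As $H_i(b)\le(1-b)^M\le e2^{-M}$, this proves (i). For (ii), we have
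\[
w_1-w_2=\int_0^bx(1-x)^{M-2}(1-2x)^{-\beta}\,dx\ge\int_0^{1/n}\frac xe\,dx=\frac1{2en^2}
\]
and $w_4\le en\int_0^1H_4(x)\,dx=en/\big((M+1)\binom M4\big)$. Finally, (iii) holds because $\sum_{i=0}^n\binom niH_i(x)=(1-x)^{-4}\le16$ on $[0,b]$, while $\int_0^b(1-2x)^{-1-\beta}\,dx\le e/(2\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Suppose that there are $k\le2^n/(400n^2\log n)$ cops. Since $16e^2/400<1/e$, Lemma~\ref{lem:weights}(ii) gives
\begin{equation}\label{eq:budget}
k\eta+w_4\le\frac{16e^2/400+o(1)}{Mn^2\log n}\le\theta(w_1-w_2).
\end{equation}
Give weight $w_i$ to each cop at distance $i$ from the robber, and let $P$ be the total weight. The robber will keep $P<w_1$ at the end of every round. All cops are then at distance at least $2$ from him, so he is never caught. He can start in this way because, by Lemma~\ref{lem:weights}(ii) and (iii), the average of $P$ over his $2^n$ starting vertices is at most $8e/(400n^2)<w_1$.

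Consider a round that begins with $P<w_1$. Call the cop who moves \emph{active} (if none moves, pick any cop), and let $a\ge2$ be her distance from the robber before her move. After her move, the robber forbids exactly four coordinates. If she is now within distance $4$ of him, he includes among them all coordinates in which her vertex differs from his. Suppose that he flips one of the other $M$ coordinates, chosen uniformly at random.

If the active cop was within distance $4$, this move takes him away from her, to distance at least $a$. Otherwise she remains at distance at least $4$. Either way her new weight is at most $w_a+w_4$. For any other cop, at distance $i$ say, at most $i$ of the $M$ moves bring him closer to her. By monotonicity of the weights and Lemma~\ref{lem:weights}(i), her expected new weight is at most $(1-\theta)w_i+\eta$. The expected new total weight is therefore at most
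\[
(1-\theta)(P-w_a)+k\eta+w_a+w_4<(1-\theta)w_1+\theta w_2+k\eta+w_4\le w_1,
\]
by \eqref{eq:budget}. So at least one move keeps the total weight below $w_1$, and the robber makes it.
\end{proof}

The bound in Theorem~\ref{thm:cube} is within a factor $O(\sqrt n\log^2n)$ of the upper bound in~\cite{oo}. We do not know the order of magnitude of $c_L(Q_n)$.

\end{document}
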